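\documentstyle[prl,aps,twocolumn]{revtex}

\begin{document}

\title{Homogeneity alone forces multiplier correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Simulations of particular cascade models have led to the view that
correlations between turbulent multipliers are produced by the observation
procedure. We prove that such correlations are unavoidable in every
non-constant homogeneous field with scale-invariant multipliers, whatever its
dynamics. A parent and its two offspring can be independent only if they are
Beta distributed with parameters in the ratio $2:1$. If the multiplier
log-odds have equal variance at three successive scales, an exact sum rule
gives a parent--offspring correlation coefficient of at least
$1/(6+2\sqrt2)=0.113\ldots$; the best constant is below $0.137$. If scale
invariance persists, every multiplier is a deterministic function of
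arbitrarily finer ones, and $N$ generations recover it with mean square error
of the optimal order $1/N$. These results apply to randomly translated
cascades, energy conserving or not. For weak intermittency we also derive the
skewness rule found in the simulations.
\end{abstract}

\narrowtext

Multipliers are the most direct link between the energy dissipation of a
turbulent flow and its description by a random multiplicative cascade. An
interval is halved, and one records the fraction of the energy found in each
half \cite{NOV71}.

To fix notation, let $E(I)$ be the measured energy in an interval $I$. We
assume only that $E$ is a random measure on the line with $0<E(I)<\infty$
almost surely for bounded intervals. Put $r_j=2^{-j}$. For an interval of
length $r_j$, the multipliers $M_L^{(j)}$, $M_R^{(j)}$ and $M_C^{(j)}$ are the
energy fractions in its left, right and central half. If its midpoint is $x$,
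we write
\begin{equation}
\Lambda_j(x)=\ln\frac{M_L^{(j)}}{M_R^{(j)}}
=\ln\frac{E[x-r_{j+1},x)}{E[x,x+r_{j+1})}.
\end{equation}
Further, $\Lambda_j=\Lambda_j(0)$, $\|X\|=\langle|X|^2\rangle^{1/2}$ and
$\sigma_j=\|\Lambda_j\|$. The field is {\em $h$-homogeneous} if its law is
invariant under translation by $h$; all endpoints are then taken to be
multiples of $h$. It is {\em homogeneous} if this holds for every $h$.

A literal reading of the cascade picture suggests two hypotheses: {\bf (a)}
the multiplier distribution does not depend on the scale, and {\bf (b)}
multipliers of different breakups are independent. One-dimensional records
support (a), with $M_L$ close to the Beta$(b,b)$ law with $b=3.2$, but they
contradict (b) \cite{SRE95,PED96}. Nelkin and Stolovitzky related this
dependence to the position of the offspring interval \cite{NEL96}.

Jouault, Lipa and Greiner \cite{JLG99} reproduced the observed correlations by
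simulating the $\alpha$-model, whose weights are independent. They used a
skewed, non-conserving splitting function and random translations of the
observation window, and concluded that the correlations are an artefact of
observation. Later simulations covered other splitting functions and scale
ratios \cite{JGL00,JSG99}. In particular, Ref.\ \cite{JSG99} found a positive
correlation between successive left multipliers and ascribed it to homogeneous
sampling. The fixed-point analysis of Ref.\ \cite{JGL00} leaves the
translations out. Cleve, Schmiegel and Greiner recovered the observed
correlations in a homogeneous log-normal process \cite{CLE08}, and
correlations accompany (a) also for the dissipation along simulated Lagrangian
trajectories \cite{BEC26}. All of this concerns particular models or data. It
leaves open whether some other homogeneous field could satisfy (a) and (b),
exactly or approximately.

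In this Letter we settle that question without assuming any model. We
{\bf (i)} determine all homogeneous fields satisfying (b), up to
normalisation; {\bf (ii)} show that (a) over three scales forces a correlation
of universal sign and minimal size; and {\bf (iii)} show that (a) over all
small scales turns the correlation into functional dependence. We take these
points in turn and then return to the translated cascades of
Ref.\ \cite{JLG99}.

We begin with (i), for which neither scale invariance nor a moment condition
is needed.

\medskip\noindent
{\bf Theorem 1.} {\em Let $E$ be $r_{j+2}$-homogeneous. Suppose that the left
multipliers of an interval of length $r_j$ and of its two halves are mutually
independent. Then either all three equal $1/2$, or for some $b>0$ the
offspring are {\rm Beta}$(b,b)$ and the parent is {\rm Beta}$(2b,2b)$.}

\medskip\noindent
{\em Proof.} Let $X_1,\ldots,X_4$ be the energies of the four quarters, $M$
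the parent multiplier, and $M'$, $M''$ those of the left and right half. Then
$M'=X_1/(X_1+X_2)$ is independent of
\begin{equation}
\label{eq:ratio}
X_3/(X_1+X_2)=M''(1-M)/M .
\end{equation}
Likewise $M''$ is independent of $X_2/(X_3+X_4)=(1-M')M/(1-M)$. Translate the
second statement by one cell: $X_2/(X_2+X_3)$ is independent of
$X_1/(X_2+X_3)$, and it has the law of $M'$.

Two such independence properties are known to characterise the Dirichlet
distribution \cite{DAR71}. We verify the case needed here. Put
$Y_i=X_i/(X_1+X_2+X_3)$ and, for integers $k,l,n\ge0$,
\[
m_{k,l,n}=\langle Y_1^kY_2^lY_3^n\rangle,\quad
u_{k,l}=\langle (M')^k(1-M')^l\rangle .
\]
By independence,
\begin{eqnarray*}
m_{k,l,n}&=&u_{k,l}\,\langle(1-Y_3)^{k+l}Y_3^n\rangle\\
&=&u_{l,n}\,\langle Y_1^k(1-Y_1)^{l+n}\rangle .
\end{eqnarray*}
With $q_{k,l}=u_{k+1,l}/u_{k,l+1}$ this gives
\begin{equation}
\label{eq:rec}
\frac{m_{k+1,l,n}}{m_{k,l+1,n}}=q_{k,l},\qquad
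\frac{m_{k,l+1,n}}{m_{k,l,n+1}}=q_{l,n}.
\end{equation}
Pass from $m_{k,l+2,0}$ to $m_{k+1,l,1}$ by these two steps, in either order.
One finds $q_{k,l+1}q_{l+1,0}=q_{k,l}q_{l,0}$. Hence
$q_{k,l}=\lambda w_k/w_l$, where $\lambda=q_{0,0}$ and $w_k=q_{k,0}/\lambda$.
Since $u_{k,l}=u_{k+1,l}+u_{k,l+1}$,
\[
\frac{u_{k+1,l}}{u_{k,l}}=\frac{\lambda w_k}{\lambda w_k+w_l},\qquad
\frac{u_{k,l+1}}{u_{k,l}}=\frac{w_l}{\lambda w_k+w_l}.
\]
Computing $u_{k+1,l+1}$ in both orders yields
$\lambda(w_{k+1}-w_k)=w_{l+1}-w_l$ for all $k,l$. Thus $w_k=1+\delta k$ with
$\delta\ge0$ and $(\lambda-1)\delta=0$.

If $\delta=0$, then $u_{2,0}=u_{1,0}^2$, so $X_2/X_1$ is constant. The
constant is $1$ because $X_1$ and $X_2$ have the same law. This is the first
alternative.

If $\delta>0$, then $q_{k,l}=(b+k)/(b+l)$ with $b=1/\delta$. Equations
(\ref{eq:rec}) and $Y_1+Y_2+Y_3=1$ determine all moments, and the
Dirichlet$(b,b,b)$ moments satisfy them. So $Y$ has that law, and $M'$, $M''$
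are Beta$(b,b)$. Raise (\ref{eq:ratio}) to the power $is$, average, and divide
by $\langle (M'')^{is}\rangle\ne0$:
\[
\left\langle\left(\frac{1-M}{M}\right)^{is}\right\rangle
=\frac{\Gamma(2b+is)\Gamma(2b-is)}{\Gamma(2b)^2}.
\]
This identifies $M$ as Beta$(2b,2b)$. \hfill$\Box$

\medskip
Suppose that (b) holds in the whole dyadic tree of a window of a homogeneous
field. By Theorem 1 the normalised field is uniform, or its multipliers are
independent Beta$(b2^{-j},b2^{-j})$ variables. The second case is the
Dirichlet process, and the homogeneous gamma process realises it \cite{FER73}.
Doksum's related characterisation assumes independence for all nested
partitions \cite{DOK74}. For turbulence, (b) would require the parameter
$3.2$ at one scale to be followed by $1.6$ and $0.8$. Thus (a) and (b) exclude
each other.

Theorem 1 does not say how large the dependence is, or whether it can be seen
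between a parent and a single offspring. This is point (ii). Let $A_n$ be the
left multiplier of $[0,r_n)$ and $B_n$ the right multiplier of $[-r_n,0)$.
Then
\begin{equation}
\label{eq:D}
D_j\equiv\ln(A_{j+1}/B_{j+1})=\Lambda_j-\Lambda_{j+1}.
\end{equation}
The variable $D_j$ involves only the left multipliers of the two offspring of
$[-r_{j+1},r_{j+1})$, and it increases with each of them. The variable
$\Lambda_{j+1}$ belongs to an interval that straddles the cut. That interval
is not in the dyadic tree, but homogeneity gives it the same statistics as
those that are. Let $\rho_j$ be the correlation coefficient of $\Lambda_j$ and
$D_j$.

\medskip\noindent
{\bf Theorem 2.} {\em Let $E$ be $r_{j+2}$-homogeneous, with $\sigma_j$ and
$\sigma_{j+1}$ finite. Then $\Lambda_j$ and $D_j$ have mean zero, and
\begin{eqnarray}
2\langle\Lambda_jD_j\rangle&=&\|D_j\|^2+\sigma_j^2-\sigma_{j+1}^2,
\label{eq:sum}\\
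\|D_j\|&\ge&\sigma_{j-1}/(3+\sqrt2).\label{eq:low}
\end{eqnarray}
In particular, if $\sigma_{j-1}=\sigma_j=\sigma_{j+1}=\sigma>0$, then}
\begin{equation}
\label{eq:rho}
\rho_j=\frac{\|D_j\|}{2\sigma}\ge\frac{1}{6+2\sqrt2}.
\end{equation}

\noindent
{\em Proof.} Each $\Lambda$ is an integrable difference of two identically
distributed variables. Truncating both at $\pm K$ gives a difference with mean
zero and modulus at most $|\Lambda|$. Dominated convergence gives
$\langle\Lambda\rangle=0$. Squaring $\Lambda_{j+1}=\Lambda_j-D_j$ gives
(\ref{eq:sum}).

For (\ref{eq:low}), let $X_i$ be the energies of consecutive cells of length
$r_{j+2}$, and set
\begin{eqnarray*}
Q_i&=&X_{i-1}+X_i+X_{i+1}+X_{i+2},\\
T_i&=&(X_{i-1}+X_i)(X_i+X_{i+1})/X_i .
\end{eqnarray*}
Let $d_i$ be the translate of $D_j$ formed from the four cells of $Q_i$.
Substitution verifies the two identities
\begin{equation}
d_i=\ln\frac{T_i}{T_{i+1}},\qquad
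Q_i=\frac{X_iT_i+X_{i+1}T_{i+1}}{X_i+X_{i+1}} .
\end{equation}
Thus $Q_i$ lies between $T_i$ and $T_{i+1}$, and
\[
\ln Q_i=\ln T_{i+1}+\theta_id_i=\ln T_i-(1-\theta_i)d_i ,
\]
where $\theta_i\in[0,1]$ is a fixed function of the four cells. It follows
that
\[
\ln(Q_0/Q_4)=\theta_0d_0+d_1+d_2+d_3+(1-\theta_4)d_4 .
\]
The left side is a translate of $\Lambda_{j-1}$. By homogeneity,
\[
\sigma_{j-1}\le3\|D_j\|+\|\theta_0d_0\|+\|(1-\theta_0)d_0\|.
\]
Since $\theta_0^2+(1-\theta_0)^2\le1$, the last two terms add up to at most
$\sqrt2\|D_j\|$. \hfill$\Box$

\medskip
The bound (\ref{eq:rho}) is the same for weak and strong intermittency, and
the three scales it needs fit into the measured range. Written for single
offspring, Theorem 2 gives
\[
{\rm Cov}(\Lambda_j,\ln A_{j+1})+{\rm Cov}(\Lambda_j,-\ln B_{j+1})
\ge\sigma^2/39 .
\]
So the left--left and right--right conditioned distributions defined in
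Ref.\ \cite{JLG99} cannot both agree with the unconditioned ones. The sign is
that of the shift seen in Ref.\ \cite{JSG99}. If (a) is dropped instead, and
each offspring is independent of its parent, then
$\sigma_{j+1}^2\ge\sigma_j^2+\sigma_{j-1}^2/20$. The width must then grow
exponentially with $j$.

Two scales would not suffice. Let $u,v\in(0,1)$ be independent, with any
common law symmetric about $1/2$. Repeat the four energies
\[
uv,\quad u(1-v),\quad (1-u)(1-v),\quad (1-u)v
\]
periodically. Translation by one cell replaces $(u,v)$ by $(1-v,u)$ and so
preserves the law. The parent $u$ has the same law as its offspring $v$ and
$1-v$, and is independent of them.

The constant in (\ref{eq:rho}) is also close to the best one. Take
$X_i=e^{\epsilon\phi_i}$, where $\phi$ is a sum of two harmonic waves with
independent uniform phases. Let $c$ and $c'$ be the cosines of their wave
numbers, and let them contribute $1-p$ and $p$ to $\|\phi_0-\phi_1\|^2=1$. To
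first order in $\epsilon$, the contribution of the first wave to
$\Lambda_{j+1}$ is multiplied by $c$ in $D_j$, by $1+c$ in $\Lambda_j$ and by
$2c^2(1+c)$ in $\Lambda_{j-1}$. The same holds for the second wave with $c'$.
As $\epsilon\to0$ and then $c'\to1$, equality of the three variances becomes
\begin{eqnarray*}
4p+(1-p)(1+c)^2-1&=&0,\\
16p+4(1-p)c^4(1+c)^2-1&=&0 .
\end{eqnarray*}
Consider the rectangle $-0.11\le c\le-0.10$, $0.062\le p\le0.063$. The first
expression has strictly opposite signs on the two sides of constant $c$, and
the second on those of constant $p$. The convergence is uniform, so the
Poincar\'e--Miranda theorem gives a field with exactly equal variances for
$c'$ near $1$ and small $\epsilon$. On the rectangle $\|D_j\|/2\sigma_{j+1}$
tends to $\frac12[p+(1-p)c^2]^{1/2}<0.1364$. This field therefore has
$\rho_j<0.137$.

One might still hope to repair (b) by allowing correlations between a few
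adjacent scales. Point (iii) is that this fails too. By (\ref{eq:D}),
\begin{equation}
\label{eq:S}
\Lambda_0=\Lambda_n+S_n,\qquad S_n=\sum_{i=1}^n\ln\frac{A_i}{B_i}.
\end{equation}
We replace the straddling variable $\Lambda_n$ by its neighbour in the tree,
$\Lambda_n(r_{n+1})$, and average over scales:
\begin{equation}
\label{eq:est}
\widehat\Lambda_N=\frac1N\sum_{n=1}^N
\left(S_n+\ln\frac{A_n}{1-A_n}\right).
\end{equation}
This uses only multipliers of proper descendants of $[-\frac12,\frac12)$. It
does not change when the energy in one half is multiplied by a constant.
Nevertheless it recovers the ratio of the two halves. The phenomenon, and the
device of averaging over many scales, resemble the rigidity of point processes
studied by Ghosh and Peres \cite{GHO17}.

\medskip\noindent
{\bf Theorem 3.} {\em (A) Let $E$ be homogeneous, and let the laws of
$\Lambda_n$ be tight along some sequence $n\to\infty$, as they are under (a).
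Then, for every $N$, each multiplier of the dyadic tree is almost surely a
function of those of its descendants at least $N$ generations below it.

(B) Let $E$ be $r_{N+1}$-homogeneous, with $\sigma_n\le\sigma$ for
$1\le n\le N$. Then}
\begin{equation}
\label{eq:rate}
\|\Lambda_0-\widehat\Lambda_N\|^2\le32\,\sigma(1+\sigma)/N .
\end{equation}

\noindent
{\em Proof.} Let $U_t$ be the unitary operator that translates square
integrable functionals of $E$ by $t$. Let ${\cal F}$ be the completed
$\sigma$-field of the multipliers of all proper descendants of
$[-\frac12,\frac12)$.

(A) A homogeneous measure almost surely has no atom at a given point, and
bounded continuous functions of finitely many interval energies are dense in
$L^2$. Hence $U_t\to1$ strongly as $t\to0$. Taking adjoints,
$(1-U_{r_{n+1}})e^{is\Lambda_n}\to0$ weakly for each $s>0$. By (\ref{eq:S})
this reads
\[
e^{is\Lambda_0}e^{-isS_n}-e^{is\Lambda_n(r_{n+1})}\to0
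\quad\mbox{weakly}.
\]
Within the tight sequence, choose a subsequence along which $e^{-isS_n}$ and
$e^{is\Lambda_n(r_{n+1})}$ have weak limits $f_s$ and $g_s$. Both limits are
${\cal F}$-measurable, and $e^{is\Lambda_0}f_s=g_s$. Moreover, with the
supremum taken over the tight sequence,
\[
\|1-g_s\|\le\sup_n\|1-e^{is\Lambda_n}\|\to0\qquad(s\to0).
\]
On the event where $g_s\ne0$ and $|s\Lambda_0|<\pi$ we have
$\Lambda_0=s^{-1}\arg(g_s/f_s)$. Its probability tends to $1$, so $\Lambda_0$
is ${\cal F}$-measurable. The argument applies to every interval of the tree,
and induction on $N$ proves (A).

(B) We first bound the effect of a small translation. Let
$V(x)=\ln E[x,x+H)$ and $t=H/K$ with $K$ even. Then $V(0)-V(t)=v_--v_+$, where
\[
v_-=\ln\frac{E[0,H)}{E[t,H)}\ge0,\quad
v_+=\ln\frac{E[t,H+t)}{E[t,H)}\ge0 .
\]
Removing common energy from numerator and denominator increases a ratio that
exceeds $1$. For $0\le k<K/2$ this gives
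\[
0\le U_{kt}v_-\le\ln\frac{E[kt,H)}{E[(k+1)t,H)} .
\]
The right sides add up to $-\ln M_R$, where $M_R$ belongs to $[0,H)$. Squaring
the sum and discarding the non-negative cross terms, we get
$(K/2)\|v_-\|^2\le\langle\ln^2M_R\rangle$. The mirror argument bounds $v_+$
through $M_L$. Also
\[
(\ln^2M_L+\ln^2M_R)^{1/2}\le\sqrt2\ln2+|\Lambda|\le1+|\Lambda| .
\]
Take $H=r_{m+1}$ and $t=r_{n+1}$ with $1\le m<n\le N$. Then
$\|V(0)-V(t)\|^2\le(2/K)(1+\sigma)^2$. As $\Lambda_m=V(-H)-V(0)$,
\begin{equation}
\label{eq:mod}
\|(1-U_{\pm r_{n+1}})\Lambda_m\|\le2\sqrt2\,(1+\sigma)\,2^{-(n-m)/2}.
\end{equation}

Now put $G_n=(1-U_{r_{n+1}})\Lambda_n$. By (\ref{eq:S}) and (\ref{eq:est}),
$\Lambda_0-\widehat\Lambda_N=N^{-1}\sum_nG_n$, and $\|G_n\|\le2\sigma$. For
$m<n$, Eq.\ (\ref{eq:mod}) gives
\begin{eqnarray*}
|\langle G_mG_n\rangle|
&=&|\langle\Lambda_n\,(1-U_{r_{m+1}})(1-U_{-r_{n+1}})\Lambda_m\rangle|\\
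&\le&4\sqrt2\,\sigma(1+\sigma)\,2^{-(n-m)/2}.
\end{eqnarray*}
Summing the geometric series,
\[
\Bigl\|\sum_{n=1}^NG_n\Bigr\|^2
\le N\left[4\sigma^2+(16+8\sqrt2)\,\sigma(1+\sigma)\right],
\]
which implies (\ref{eq:rate}). \hfill$\Box$

\medskip
Under the assumptions of (A), a multiplier that is independent of the
collection of its sufficiently distant descendants is constant. A multiplier
model that is Markov of order $m$ in scale can be homogeneous only if each
multiplier is a deterministic function of the next $m$ generations. Tightness
cannot be omitted, as the gamma process shows.

We now return to cascades. At each breakup an independent pair of positive
weights $(W_L,W_R)$ is drawn from the splitting function, with
$\langle W_{L,R}\rangle=1/2$. We exclude $W_L\equiv W_R\equiv1/2$ and assume
\begin{equation}
\label{eq:hyp}
\langle\ln^2W_{L,R}\rangle<\infty,\quad
\langle W_L\ln W_L+W_R\ln W_R\rangle<0 .
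\end{equation}
This covers the $p$-model and all three $\alpha$-models of
Ref.\ \cite{JLG99}. Let $\mu_n$ be the measure on $[0,1)$ after $n$ steps and
$Z_n$ its total energy. Under (\ref{eq:hyp}), $\mu_n$ almost surely converges
weakly to a measure $\mu_\infty$ whose mean is Lebesgue measure \cite{KAH76}.
The probability that $Z_\infty=0$ is less than $1$ and equals its own square,
so it vanishes.

Following Ref.\ \cite{GRE97}, we place independent copies of $\mu_J$ on the
unit intervals and translate at random. The translation is uniform among the
multiples of $r_J$ in $[0,1)$, or uniform on $[0,1)$ if $J=\infty$. This {\em
translated cascade} is $r_J$-homogeneous, or homogeneous if $J=\infty$. We call
the intervals of the generating cascade {\em hidden cells}. The scheme of
Ref.\ \cite{JLG99} differs only for windows that cross the boundary of a unit
cascade. These have probability at most $2^{-j}$ at scale $j$, so both schemes
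have the same limit below.

\medskip\noindent
{\bf Theorem 4.} {\em In a translated cascade, the joint law of the
multipliers in any fixed number of generations starting at scale $j$ converges
weakly as $j\to\infty$ and $J-j\to\infty$. The $\sigma_j$ are bounded
uniformly in $0\le j<J\le\infty$. For $J=\infty$ the total variation distance
to the limit is at most $2^{-j}$, both conclusions of Theorem 3 hold, and}
\[
\liminf_{j\to\infty}\rho_j\ge1/(6+2\sqrt2).
\]

\noindent
{\em Proof.} A window of length $r_j$ begins at a fraction $u$ of one hidden
cell of generation $j$ and ends at the same fraction of the next. As for
two-point functions \cite{GRE97}, we sort by the number $g$ of steps back to
their last common ancestor. It is independent of $u$ and has probability
$2^{-g}$ for $1\le g\le j$. With the remaining probability $2^{-j}$ the cells
lie in different unit cascades.

Given $g$, and up to a common factor, the two cells carry the rescaled
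measures $\Pi'\mu'$ and $\Pi''\mu''$. Here $\mu'$ and $\mu''$ are independent
copies of $\mu_{J-j}$, and
\begin{eqnarray*}
\Pi'&=&W_L^{(1)}W_R^{(2)}\cdots W_R^{(g)},\\
\Pi''&=&W_R^{(1)}W_L^{(g+1)}\cdots W_L^{(2g-1)}
\end{eqnarray*}
are built from further independent pairs of weights. Define the limit law by
the same construction, with probability $2^{-g}$ for every $g\ge1$, with $u$
uniform on $[0,1)$, and with $\mu_\infty$. For $J=\infty$ the two
constructions agree with probability $1-2^{-j}$. For finite $J$, round $u$ down
to the lattice. All interval energies then converge almost surely to positive
limits, because $\mu_\infty$ has no atoms at the endpoints. This proves the
convergence statements.

Next we bound $\|\ln Z_n\|$. Since $\ln^2z\le z$ for $z\ge1$, only
$\eta_n=\max(0,-\ln Z_n)$ matters. The recursion
$Z_{n+1}=W_LZ_n'+W_RZ_n''$ gives
\[
\eta_{n+1}\le|\ln\min(W_L,W_R)|+\min(\eta_n',\eta_n''),
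\]
with independent copies on the right. As $Z_n\to Z_\infty>0$, there is $y_0$
such that $P(\eta_n>y_0)\le1/4$ for all $n$. Hence
\[
\|\min(\eta_n',\eta_n'')\|^2=\int_0^\infty\!\!2yP(\eta_n>y)^2dy
\le y_0^2+\frac{\|\eta_n\|^2}{4}.
\]
Thus $\|\eta_{n+1}\|\le C+\|\eta_n\|/2$, and $\|\ln Z_n\|$ is bounded. Fatou's
lemma covers $n=\infty$.

Each half of the window contains a hidden cell of generation $\min(j+2,J)$ and
is contained in the union of the two cells above. Given $g$ and $u$, it follows
that $\|\Lambda_j\|\le C(1+g)$. For cells in different unit cascades the bound
is $C(1+j)$. So the $\sigma_j$ are uniformly bounded, and for $J=\infty$ they
converge to the value $\sigma$ of the limit law.

Suppose $\sigma=0$. Taking $g=1$ and $u\to0$ gives
$W_LZ_\infty'=W_RZ_\infty''$ almost surely. Then $Z_\infty'$ is a function of
variables independent of it, so $Z_\infty=1$. This forces $W_L=W_R=1/2$, which
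was excluded. Hence $\sigma>0$, and (\ref{eq:sum}) and (\ref{eq:low}) give the
bound on $\rho_j$. Theorem 3 applies because the $\sigma_j$ are bounded.
\hfill$\Box$

\medskip
Neither skewness nor a violation of energy conservation enters. A conserving
cascade has independent multipliers on its own grid. After a random
translation, each of its multipliers is determined by the finer ones.

Cascades also show that no estimator can improve the order $1/N$ in Theorem
3(B). Take $J=N+1$ and independent log-normal weights with
${\rm Var}\ln W=v<2\ln2$. Then (\ref{eq:hyp}) holds, and $\sigma$ is bounded
independently of $N$. Given the translation, $[-\frac12,0)$ is the disjoint
union of its maximal hidden cells. There are at most two per generation, so
their number is $K\le2N+2$. The mean $\zeta$ of their log-weights has variance
$v/K$. It is independent of the deviations from that mean and of all other
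weights. Changing $\zeta$ multiplies the whole left half by a constant. This
leaves all descendant multipliers unchanged and shifts $\Lambda_0$ by the
change in $\zeta$. Every function of the descendants therefore has mean square
error at least $v/(2N+2)$.

Two finer effects were reported in Ref.\ \cite{JLG99}. Centred multipliers are
positively correlated for all parameters tried. A large left parent broadens
the offspring distribution, and this effect depends on the skewness of the
weights. Both can be derived for weak intermittency.

\medskip\noindent
{\bf Proposition 5.} {\em Let $W_{L,R}=(1+\epsilon\xi_{L,R})/2$, where
$\xi_{L,R}$ are independent copies of a bounded variable $\xi$ with mean $0$,
variance $1$ and skewness $\kappa$. Fix a finite $J$ and $0\le j\le J-3$. In
the translated cascade, as $\epsilon\to0$,
\begin{eqnarray*}
{\rm Cov}\bigl(M_C^{(j)},M_C^{(j+1)}\bigr)
&=&c_2\,\epsilon^2+O(\epsilon^3),\\
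{\rm Cov}\bigl(M_L^{(j)},(M_L^{(j+1)}-{\textstyle\frac12})^2\bigr)
&=&c_3\,\kappa\,\epsilon^3+O(\epsilon^4),
\end{eqnarray*}
where $c_2,c_3>0$ depend only on $j$ and $J$. The offspring interval is the
central half in the first line and the left half in the second.}

\medskip\noindent
{\em Proof.} Measure lengths in units of $r_J$, so that the parent has length
$4\ell$ with $\ell\ge2$ a power of two. For a multiplier $M$ of an interval
$I$, let $f$ be $+1$ on the selected half, $-1$ on the rest of $I$, and $0$
outside. Then
\[
M-\frac12=\frac{\epsilon}{2|I|}\sum_{\cal C}\xi_{\cal C}\int_{\cal C}f
+O(\epsilon^2),
\]
where ${\cal C}$ runs over the hidden cells. One of length $a$ starts at a given
lattice point with probability $1/a$. Let $f_0$ and $f_1$ belong to parent and
offspring, and put $F_i=\int_x^{x+a}f_i$. Up to positive factors, $c_2$ and
$c_3$ are
\[
\sum_a\frac1a\sum_xF_0F_1
\quad\mbox{and}\quad
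\sum_a\frac1a\sum_xF_0F_1^2 ,
\]
with $x$ an integer and $a=1,2,4,\ldots,2^{J-1}$.

In the centred case put the common centre at $0$. The functions
$P_i(x)=\int_0^xf_i$ are odd and have compact support. One finds
$\sum_xF_0F_1=2[R(0)-R(a)]$, where
\[
R(a)=\sum_{0<x<\ell}P_1(x)\,[P_0(a+x)-P_0(a-x)] .
\]
Here $P_1(x)>0$, and the bracket is at most $2x$. It equals $2x$ for $a=0$ and
vanishes for $a=\ell$. Hence $c_2>0$.

In the left case let the parent be $[0,4\ell)$. For $a\ge4\ell$, the cells that
meet it in $[0,s)$ and in $[s,4\ell)$ have opposite $F_0$ and opposite $F_1$, so
they cancel. For $a\le2\ell$, a cell inside $[0,2\ell)$ contributes
$aF_1^2\ge0$, which is positive for $a=1$. A cell that overlaps $[0,2\ell)$ in a
length $0<s<a$ has $F_0=s$ at the left end and $F_0=2s-a$ at the right end.
These cells contribute
\[
\sum_{0<s<a}(3s-a)\min(s,2\ell-s)^2 .
\]
Bound $3s-a$ below by $2s-a$ and pair $s$ with $a-s$. The sum is non-negative
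because $\min(s,2\ell-s)\ge a-s$ for $s\ge a/2$. Hence $c_3>0$.
\hfill$\Box$

\medskip
For the $\alpha$-model with weights $(1-\alpha)/2$ and $(1+\beta)/2$ one has
$\epsilon^2=\alpha\beta$ and $\kappa=(\beta-\alpha)/\sqrt{\alpha\beta}$. At weak
intermittency the broadening occurs for $\beta>\alpha$, the direction selected
in Ref.\ \cite{JLG99}, and it is reversed for $\beta<\alpha$. We have not
controlled the remainders at the values $\epsilon\approx0.4$ simulated there.

We conclude that the artefact identified by Jouault, Lipa and Greiner is common
to all homogeneous fields with scale-invariant multipliers. The failure of (b),
the positive correlation (\ref{eq:rho}) and the dependence between distant
scales follow from these two symmetries. Their mere presence is no evidence for
memory in the dynamics, and the sum rule (\ref{eq:sum}) is a parameter-free
check on any measurement of them. The broadening, by contrast, can have either
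sign and does carry information on the splitting function. It remains to find
the best constant in (\ref{eq:rho}), which lies between $0.113$ and $0.137$,
and to decide whether centred multipliers obey a universal bound of the same
kind.

\begin{thebibliography}{99}

\bibitem{NOV71}
E.A.\ Novikov, J.\ Appl.\ Math.\ Mech.\ {\bf 35}, 231 (1971).

\bibitem{SRE95}
K.R.\ Sreenivasan and G.\ Stolovitzky, J.\ Stat.\ Phys.\ {\bf 78}, 311 (1995).

\bibitem{PED96}
G.\ Pedrizzetti, E.A.\ Novikov and A.A.\ Praskovsky,
Phys.\ Rev.\ E {\bf 53}, 475 (1996).

\bibitem{NEL96}
M.\ Nelkin and G.\ Stolovitzky, Phys.\ Rev.\ E {\bf 54}, 5100 (1996).

\bibitem{JLG99}
B.\ Jouault, P.\ Lipa and M.\ Greiner, {\em Multiplier phenomenology in random
multiplicative cascade processes}, chao-dyn/9805008.

\bibitem{JGL00}
B.\ Jouault, M.\ Greiner and P.\ Lipa, {\em Fix-point multiplier distributions
in discrete turbulent cascade models}, chao-dyn/9812001.

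\bibitem{JSG99}
B.\ Jouault, J.\ Schmiegel and M.\ Greiner, {\em Indistinguishable multiplier
statistics of discrete and continuous turbulent cascade models},
chao-dyn/9909033.

\bibitem{CLE08}
J.\ Cleve, J.\ Schmiegel and M.\ Greiner,
Eur.\ Phys.\ J.\ B {\bf 63}, 109 (2008).

\bibitem{BEC26}
J.\ Bec, R.\ Mukherjee, S.\ Mukherjee and S.S.\ Ray, {\em Contrasting Eulerian
and Lagrangian organization of turbulent dissipation}, arXiv:2611.03029.

\bibitem{DAR71}
J.N.\ Darroch and D.\ Ratcliff, J.\ Amer.\ Statist.\ Assoc.\ {\bf 66}, 641
(1971); J.\ Fabius, Ann.\ Statist.\ {\bf 1}, 583 (1973); I.R.\ James and
J.E.\ Mosimann, Ann.\ Statist.\ {\bf 8}, 183 (1980).

\bibitem{FER73}
T.S.\ Ferguson, Ann.\ Statist.\ {\bf 1}, 209 (1973).

\bibitem{DOK74}
K.\ Doksum, Ann.\ Probab.\ {\bf 2}, 183 (1974).

\bibitem{GHO17}
S.\ Ghosh and Y.\ Peres, Duke Math.\ J.\ {\bf 166}, 1789 (2017).

\bibitem{KAH76}
J.-P.\ Kahane and J.\ Peyri\`ere, Adv.\ Math.\ {\bf 22}, 131 (1976). For
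dependent sibling weights see J.D.\ Biggins, J.\ Appl.\ Probab.\ {\bf 14}, 25
(1977), and R.\ Lyons, in {\em Classical and Modern Branching Processes}
(Springer, New York, 1997), p.\ 217.

\bibitem{GRE97}
M.\ Greiner, J.\ Giesemann and P.\ Lipa, Phys.\ Rev.\ E {\bf 56}, 4263 (1997).

\end{thebibliography}
\end{document}
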